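\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\X{\mathcal{X}}
\def\bb{\mathfrak{b}}
\def\Cst{\mathbb{C}[\![s,t]\!]}
\def\Spec{\operatorname{Spec}}
\def\ord{\operatorname{ord}}
\def\Fix{\operatorname{Fix}}
\def\HF{\mathrm{HF}}

\title[The arc-Floer conjecture on singular surfaces]{Affine lines, contact loci, and the arc-Floer conjecture on singular surfaces}
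\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the arc-Floer conjecture to arbitrary normal surface singularities and prove it. We also prove de la Bodega's conjecture that the components of a contact locus in a singular surface are disjoint. In any dimension, we show that an embedded resolution induces isomorphisms on all contact loci if and only if its strata contain no contracted affine line.
\end{abstract}

\section{Introduction}

Let $Z$ be an effective Cartier divisor in a complex variety $X$ that is smooth outside $Z$, and let $\Sigma\subseteq Z$ be closed. The arcs based in $\Sigma$ that meet $Z$ with multiplicity $m$ form the contact locus $\X_m$. The embedded Nash problem \cite{ELM,BdlB} asks for its irreducible components. For an isolated hypersurface singularity in a smooth $X$, the arc-Floer conjecture \cite{BBLN} predicts that a restricted version of $\X_m$ computes the Floer homology of the $m$-th iterate of the monodromy. It was proved for plane curves in \cite{BL}.

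De la Bodega \cite{dlB} allowed $X$ to be singular and found the irreducible components when $X$ is a surface. He left two problems open. One is his conjecture that these components are disjoint. The other is to extend the arc-Floer conjecture to singular ambient spaces.

We prove the disjointness conjecture in Theorem \ref{disjoint}. In Theorem \ref{main} we formulate and prove the arc-Floer conjecture for every reduced function on a normal surface singularity. The surface need not be a complete intersection, or even $\Q$-Gorenstein. The statement is not the naive one. The usual formulation with jets is false in this generality (Example \ref{jets}). One has to use the arcs themselves, and shift each component by its log discrepancy.

In any dimension, we identify the obstruction to this behaviour. An embedded resolution gives a bijection between contact loci upstairs and downstairs. By Theorem \ref{criterion}, these bijections are all isomorphisms exactly when no stratum contains a contracted affine line. For such resolutions, this solves the embedded Nash problem and determines the contact loci completely. Disjointness fails in dimension three, where it is not even a topological property (Example \ref{fermat}). We prove the comparison with Floer homology only for surfaces.

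The algebraic argument belongs to the approach to the Nash problem by lifting wedges, in which rational curves are the obstruction \cite{LR,FD}. The constancy of the contact order gives two improvements. Wedges exist through arbitrary points of a contact locus, and not only through generic points of divisorial sets. Moreover, the rational curve can be taken to be an affine line in one stratum. Related sufficient conditions, for the degeneration of spectral sequences of affine varieties, appear in \cite{GP,Bu}. The topological argument follows \cite{JG,Ga,CC}. Winding classes were used to separate families of arcs on surfaces in \cite{KN,BdlB,dlB}.

\section{Lifting contact loci}

\subsection{Models}
Let $X$ be an integral separated $\C$-scheme of finite type and $Z$ an effective Cartier divisor such that $X-Z$ is smooth. We write $\LL(X)$ and $\LL_\ell(X)$ for the spaces of arcs and of $\ell$-jets. For $m\geq1$ and a closed subset $\Sigma\subseteq Z$, set
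\[
\X_m(X,Z,\Sigma)\coloneqq\{\gamma\in\LL(X)\mid \gamma\cdot Z=m,\ \gamma(0)\in\Sigma\},
\]
with its reduced structure. We omit $\Sigma$ when $\Sigma=Z$. Homology and homotopy refer to the set of $\C$-arcs with the \textbf{analytic topology}, that of coefficientwise convergence.

\begin{definition}
A \textbf{model} of $(X,Z)$ is a proper birational morphism $h:Y\to X$ with $Y$ normal, such that:
\begin{enumerate}
\item $h$ is an isomorphism over $X-Z$;
\item the components $E_1,\dots,E_r$ of $h^*Z=\sum N_iE_i$ are $\Q$-Cartier;
\item some linear combination of the $E_i$ is $h$-ample.
\end{enumerate}
It is an \textbf{embedded resolution} if $Y$ is smooth and $\sum E_i$ has simple normal crossings.
\end{definition}

Condition (3) holds for resolutions obtained by blowing up centers over $Z$. The \textbf{strata} of a model are the sets $E_I^\circ=\bigcap_{i\in I}E_i-\bigcup_{i\notin I}E_i$, for $I\neq\emptyset$. A \textbf{contracted affine line} is a nonconstant morphism $\A^1\to E_I^\circ$ whose composition with $h$ is constant.

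Every $\gamma\in\X_m(X,Z)$ has a unique lift $\widetilde\gamma$ to $Y$. Thus
\begin{equation}\label{hm}
h_\infty:\X_m(Y,h^*Z)\longrightarrow\X_m(X,Z)
\end{equation}
is bijective. We call $k=(\widetilde\gamma\cdot E_i)_i$ the \textbf{contact vector} of $\gamma$. On the source of \eqref{hm} it is locally constant, because its entries are upper semicontinuous and $\sum N_ik_i=m$.

\begin{theorem}\label{criterion}
For an embedded resolution $h$, the following are equivalent:
\begin{enumerate}
\item There is no contracted affine line.
\item The morphism \eqref{hm} is an isomorphism for every $m$.
\item The contact vector is locally constant on $\X_m(X,Z)$ for every $m$.
\end{enumerate}
\end{theorem}

The statement is local on $X$. Until the end of its proof, we assume that $X\subseteq\A^N$ is affine and that $Z=\operatorname{div}f$.

Every model is then the blow-up of an ideal $\bb$ that contains a power $f^b$. Indeed, take a very ample Cartier divisor supported on $\bigcup E_i$. Its global sections form a finite $\OO(X)$-submodule of $\OO(X)[1/f]$, which becomes the whole ring after inverting $f$. Multiplying it by a large power of $f$ gives $\bb$.

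\subsection{From jets to wedges}
An \textbf{$m$-wedge} is a morphism $\alpha:\Spec\Cst\to X$ such that $\alpha^*f$ is $t^m$ times a unit. We produce $m$-wedges with a form of Elkik's lemma \cite{El}.

\begin{lemma}\label{newton}
Let $g=(g_1,\dots,g_p)$ generate the ideal $\mathfrak a$ of $X$, and fix $m$. There is an integer $c\geq m$ with the following property. Let $R$ be a $\C$-algebra and $\ell>2c$. Suppose that $x\in R[\![t]\!]^N$ satisfies
\[
g(x)\equiv0 \bmod t^\ell,\qquad f(x)\in t^mR[\![t]\!]^\times.
\]
Then $g(x')=0$ for some $x'\equiv x \bmod t^{\ell-c}$.
\end{lemma}

\begin{proof}
Since $X-Z$ is smooth, the map $\mathfrak a/\mathfrak a^2\to\Omega^1_{\A^N}|_X$ has a left inverse after inverting $f$. Clearing denominators, we find $a\geq1$ and a vector $v$ with entries in $\mathfrak a$ such that
\[
Dg\cdot v\equiv f^ag \mod \mathfrak a^2.
\]
Set $c=am$ and $x_1=x-v(x)/f(x)^a$. Then $x_1\equiv x\bmod t^{\ell-c}$, and Taylor's formula gives $g(x_1)\equiv0\bmod t^{2(\ell-c)}$. Since $\ell-c>m$ and $2(\ell-c)>\ell$, the vector $x_1$ satisfies the hypotheses with a larger $\ell$. The iteration converges $t$-adically to $x'$.
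\end{proof}

\begin{proposition}\label{iso}
Let $h$ be a model. If every $m$-wedge lifts to $Y$, then \eqref{hm} is an isomorphism. In particular, it is a homeomorphism for the analytic topology.
\end{proposition}

\begin{proof}
Take $\ell>2c+bm$, and let $J\subseteq\LL_\ell(X)$ be the set of jets along which $f$ has order $m$. The function $\ord\bb$ on $J$ is constructible and at most $bm$. We claim that it is locally constant.

Suppose not. Since $J$ is of finite type, there is a morphism $\Spec\C[\![s]\!]\to J$ such that $\ord\bb$ takes different values at the two points. By Lemma \ref{newton}, this family of jets agrees modulo $t^{bm+1}$ with an $m$-wedge $\alpha$. Since $\alpha$ lifts to $Y$, the ideal $\alpha^*\bb$ is principal. It contains $t^{bm}$, so it is generated by a power of $t$. Hence $\bb$ has the same order on the special and generic arcs of $\alpha$, a contradiction.

Thus $\ord\bb$ is locally constant on $\X_m(X,Z)$. Cover this reduced scheme by open sets $\Spec R$ on each of which $\ord\bb$ has a constant value $j$, attained throughout by one generator of $\bb$. The universal arc pulls $\bb$ back to $t^jR[\![t]\!]$, so it lifts uniquely to the blow-up $Y$. These lifts define the inverse of \eqref{hm}.
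\end{proof}

\subsection{Wedges that do not lift}
Let $h$ be a model and $\alpha$ an $m$-wedge that does not lift. Choose a shortest sequence of point blow-ups $\pi:S\to\Spec\Cst$ for which $u\coloneqq h^{-1}\circ\alpha\circ\pi$ is a morphism. By minimality, $u$ contracts no $(-1)$-curve. Set
\[
\Gamma\coloneqq\pi^{-1}\{t=0\}=u^{-1}\Big(\bigcup E_i\Big).
\]

\begin{lemma}\label{tree}
There are an exceptional curve $C\cong\PP^1$ of $\pi$ and distinct points $p_0,p_\infty\in C$ such that:
\begin{enumerate}
\item $C$ meets the other components of $\Gamma$ at most at $p_0$ and $p_\infty$;
\item the restriction of $u$ to $C-\{p_\infty\}$ is a contracted affine line.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual graph of $\Gamma$ is a tree, which we root at the strict transform of $\{t=0\}$. Among the exceptional curves not contracted by $u$, let $C$ be one farthest from the root. Let $p_\infty\in C$ be the node leading to the root. The branches of the tree at all other nodes of $C$ are contracted by $u$.

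When $C$ is created, it contains at most two nodes. Any further node comes from blowing up a point that lies on $C$ alone. The branch at such a node is the whole fiber over that point, so it contains a $(-1)$-curve. It would also be contracted by $u$, which is impossible. This proves (1), with $p_0$ arbitrary if there is only one node.

Suppose that $E_i$ does not contain $u(C)$. Then $u^*E_i$ is an effective $\Q$-divisor supported on $\Gamma$ and not containing $C$, so it can meet $C$ only at nodes. Let $D$ be its part on the branch at $p_0$. This branch is contracted by $u$, and it meets the rest of $\Gamma$ only in $C$. Hence $D^2=D\cdot u^*E_i=0$, and $D=0$ by negative definiteness. Therefore $u(C-\{p_\infty\})$ misses $E_i$. It follows that this set lies in one stratum, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Lemma \ref{tree} and Proposition \ref{iso} show that (1) implies (2). We have already seen that (2) implies (3).

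Suppose that there is a contracted affine line in $E_I^\circ$, and extend it to $v:\PP^1\to Y$. Set $d_i=\deg v^*\OO(E_i)$. Then $\sum N_id_i=0$, and by ampleness some $d_i$ is nonzero. For a large integer $a$, put
\[
a_i=\begin{cases}a&\text{if }i\in I,\\0&\text{otherwise,}\end{cases}
\qquad b_i=a_i+d_i\geq0,\qquad m=\sum N_ia_i=\sum N_ib_i.
\]
We construct an $m$-wedge whose special and generic arcs have contact vectors $(a_i)$ and $(b_i)$. This will contradict (3).

Let $S$ be the blow-up of the origin of the $(s,t)$-plane, $C=\PP^1$ the exceptional curve, and $\operatorname{pr}:S\to C$ the projection. We arrange that the strict transform $T$ of $\{t=0\}$ is the fiber over $\infty$. The divisors $E_i$ define a smooth morphism $Y\to[\A^r/\mathbb G_m^r]$, with relative tangent bundle $\mathcal T=T_Y(-\log\sum E_i)$. The divisors $a_iC+b_iT$ define a morphism $S\to[\A^r/\mathbb G_m^r]$, which we want to lift to $Y$ formally along $C$.

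On the subscheme $aC$, the map $v\circ\operatorname{pr}$ is such a lift. Indeed, for $i\notin I$ it pulls $E_i$ back to $b_iT$. For $i\in I$ it pulls $\OO(E_i)$ back to $\operatorname{pr}^*\OO(d_i)\cong\OO(aC+b_iT)$, and both distinguished sections vanish on $aC$. The obstruction to extending a lift from $jC$ to $(j+1)C$ lies in
\[
H^1\big(\PP^1,v^*\mathcal T\otimes\OO(j)\big).
\]
For $a$ large, this group vanishes for all $j\geq a$. We obtain a morphism $\widehat S\to Y$ from the completion along $C$, which pulls $E_i$ back to $a_iC+b_iT$.

Since $H^0(\widehat S,\OO)=\Cst$, composing with $h$ gives a wedge in $X$. It is an $m$-wedge, because $f$ and $t^m$ have the same divisor $m(C+T)$ on $\widehat S$. The special arc crosses $C$ transversely away from $T$, so its contact vector is $(a_i)$. The generic arc lifts through $\widehat\OO_{S,\infty}=\C[\![s,w]\!]$ by $w\mapsto t/s$. There the equation of $E_i$ is $s^{a_i}w^{b_i}$ times a unit, so its contact vector is $(b_i)$.
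\end{proof}

\subsection{The embedded Nash problem}

\begin{corollary}\label{nash}
Let $h$ be an embedded resolution without contracted affine lines, and suppose that $h^{-1}(\Sigma)$ is a union of divisors $E_i$. Then the irreducible components of $\X_m(X,Z,\Sigma)$ are disjoint. They correspond to the pairs $(k,V)$, where $k\in\N^r$ satisfies $\sum N_ik_i=m$, and $V\subseteq h^{-1}(\Sigma)$ is a connected component of $E_I^\circ$ for $I=\{i\mid k_i>0\}$.
\end{corollary}

\begin{proof}
By Theorem \ref{criterion} we may work on $Y$. The arcs with data $(k,V)$ form an open and closed subset. It is irreducible, since taking leading coefficients exhibits it as a bundle of infinite-dimensional affine spaces over a $(\C^*)^I$-bundle on $V$.
\end{proof}

\begin{remark}
Locally, the hypothesis can always be achieved by enlarging $Z$. Given an embedded resolution, add to $Z$ the divisors of $\dim X$ general linear combinations of generators of $\bb$. Their strict transforms are $h$-ample. Hence the point at infinity of a contracted affine line would lie on all of them and on some $E_i$. Normal crossings forbid this.
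\end{remark}

\begin{example}\label{fermat}
Let $Z\subset\A^3$ be the cone over a smooth curve $D$ of degree $d\geq4$, let $\Sigma=\{0\}$, and let $m=2d$. The arcs of order one and two at the origin form irreducible subsets of $\X_m$, of codimensions $d+3$ and $6$. The second is closed, so $\X_m$ has exactly two irreducible components.

If $D$ is very general, every other irreducible plane curve meets it in at least $d-2$ points \cite{Xu}. The blow-up of the origin then has no contracted affine line, so the two components are disjoint. For $x^d+y^d+z^d$ they meet, as the wedge $(\zeta st,st,t^2)$ with $\zeta^d=-1$ shows. These singularities have the same embedded topological type.
\end{example}

\section{The case of surfaces}

From now on $X$ is a surface and $o\in Z$ is a closed point. In this section, $X$ need not be normal and $Z$ need not be reduced. A resolution usually has contracted affine lines, so we pass to a singular model.

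\subsection{Contracting the twigs}\label{model}
Let $Y_0$ be an embedded resolution with the least number of exceptional curves. The valence of a component of the total transform of $Z$ is the number of nodes on it. A \textbf{twig} is a maximal chain of exceptional rational curves, the first of valence one and the others of valence two. By minimality, twigs contain no $(-1)$-curves.

The total transform of $Z$ has degree zero on every exceptional curve. By negative definiteness, each of its connected components therefore contains a nonexceptional curve. In particular, the twigs are disjoint, and each is attached at one point to another component.

Contracting the twigs gives a normal surface $h:Y\to X$. Each twig becomes a cyclic quotient point $p$ on a single component $E$, with analytic chart
\begin{equation}\label{chart}
(Y,E)\cong(\C^2,\{x=0\})/\mu_n,\qquad \zeta\cdot(x,y)=(\zeta x,\zeta^qy),
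\end{equation}
where $0<q<n$ are coprime, see \cite{Ar} and \cite[\S3.3]{Ko}. We call $n$ the \textbf{order} of $p$. At a smooth point of $Y$ on $E^\circ$ we take $n=1$ and $q=0$. The surface $Y$ is $\Q$-factorial, and negative definiteness provides an $h$-ample exceptional divisor. Hence $h$ is a model. By the maximality of the twigs, it has the following property:
\begin{equation}\label{star}
\parbox{0.82\textwidth}{If $E$ is exceptional and rational, then $E-E^\circ$ is nonempty. If it is a single point, then $E^\circ$ contains at least two singular points of $Y$.}
\end{equation}

\begin{theorem}\label{disjoint}
For this model, \eqref{hm} is an isomorphism for every $m$. The irreducible components of $\X_m(X,Z,o)$ are disjoint. There is one for each of the following:
\begin{enumerate}
\item[(a)] a node of $E\cup E'$ over $o$, together with positive integers $k,k'$ such that $kN_E+k'N_{E'}=m$;
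\item[(b)] a curve $E\subseteq h^{-1}(o)$ such that $N_E$ divides $m$;
\item[(c)] a point $p\in E^\circ\cap h^{-1}(o)$ of order $n$, such that $N_E$ divides $mn$ and $E$ is not as in \textup{(b)}.
\end{enumerate}
\end{theorem}

This proves \cite[Conjecture 3.13]{dlB}. The irreducible components themselves were determined in \cite[Theorem 3.4]{dlB}, in terms of an admissible resolution.

\subsection{All wedges lift}

\begin{lemma}\label{lift}
Every $m$-wedge lifts to $Y$.
\end{lemma}

\begin{proof}
Otherwise, take $u$, $C$, $p_0$ and $p_\infty$ as in Lemma \ref{tree}. Then $E=u(C)$ is an exceptional rational curve, and $u$ maps $C-\{p_\infty\}\cong\A^1$ into $E^\circ$. By \eqref{star}, we have $E^\circ\cong\A^1$, and $E^\circ$ contains two singular points $p,p'$ of $Y$. Thus $u|_C$ is a polynomial, of some degree $\delta\geq1$.

Let $z\in C-\{p_0,p_\infty\}$ be a preimage of $p$. Near $z$ we have $\Gamma=C$, so $z$ is isolated in $u^{-1}(p)$. In the chart \eqref{chart}, the divisor of $y^n$ is $n$ times a divisor that is Cartier away from $p$. Hence $u^*(y^n)$ is an $n$-th power in the regular ring $\widehat\OO_{S,z}$. Since $y^n$ is a coordinate on $E$, the polynomial has multiplicity at least $n\geq2$ at $z$. The same holds over $p'$.

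Let $j$ be the number of points of $C$ over $\{p,p'\}$. Their multiplicities add up to $2\delta$, and at most one of them equals $1$. Hence $j\leq\delta$. On the other hand, the derivative of the polynomial has $\delta-1$ zeros, so $2\delta-j\leq\delta-1$. This is a contradiction.
\end{proof}

\subsection{Arcs at a quotient point}
In the chart \eqref{chart}, set $\xi=x^n$ and $\eta=y/x^q$. The invariant monomials are the $\xi^i\eta^j$ with $j\geq0$ and $ni\geq qj$. Therefore an arc with contact $k>0$ along $E$ is the same as a pair of Laurent series with
\begin{equation}\label{arcs}
\ord\xi=nk,\qquad \ord\eta\geq-qk.
\end{equation}
For fixed $k\in\frac1n\Z$, the coefficients of $\xi$ and $\eta$ are coordinates on this set of arcs. The base point is $p$ exactly when the inequality is strict, which is automatic if $k\notin\Z$.

\begin{proof}[Proof of Theorem \ref{disjoint}]
The first claim follows from Lemma \ref{lift} and Proposition \ref{iso}. We may thus work on $Y$, where the contact vector is locally constant. For a fixed contact vector, the base point ranges either over a curve $E^\circ$ as in (b) or over a finite set. Hence the data (a), (b) and (c) partition $\X_m(X,Z,o)$ into open and closed subsets. They are nonempty, and it remains to see that they are irreducible.

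This is clear in case (a), and follows from \eqref{arcs} in case (c). In case (b), the arcs based at smooth points of $Y$ form an irreducible set. Every other $\C$-arc is an analytic limit of these, as one sees by perturbing the coefficient of $t^{-qk}$ in $\eta$. So that set is dense.
\end{proof}

\section{The arc-Floer conjecture}

Let $X$ be a normal surface, and suppose that $Z=\operatorname{div}f$ is reduced and singular at $o$. We shrink $X$ so that $o$ is the only singular point of $Z$. The \textbf{restricted contact locus} is
\[
\X_m^1\coloneqq\{\gamma\in\X_m(X,Z,o)\mid f(\gamma)\equiv t^m \bmod t^{m+1}\}.
\]
Let $F$ be the Milnor fiber of $f$ at $o$, and $\varphi$ its exact symplectic monodromy, which is the identity near $\partial F$. We write $\HF_\bullet(\varphi^m,+)$ for the fixed point Floer homology \cite{McL,FP}. Its definition involves a small rotation along $\partial F$. As in \cite{BL}, we use the direction for which the strict transform of $Z$ does not contribute; it is made explicit in \S\ref{monodromy}. All homology has coefficients in $\Z/2$.

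\subsection{The statement}
We keep the model $Y$ of \S\ref{model}. Let $\nu_E\in\Q$ be the log discrepancies in the sense of Mumford. Thus $\nu_E=1$ if $E$ is not exceptional, and $K_Y+\sum(1-\nu_E)E$ has degree zero on the exceptional curves. Some multiple of this divisor is therefore topologically trivial near $h^{-1}(o)$. A trivialization gives a nowhere vanishing smooth section $\Omega$ of $K_X^{\otimes l}$ on a punctured neighborhood of $o$, for some $l\geq1$.

This defines a $\Q$-grading. Given a nondegenerate fixed point, choose a nowhere zero vector field $e$ along its orbit, tangent to the fibers of $f$. Let $\mu$ be the Conley--Zehnder index in this frame. We normalize it so that a clockwise rotation through an angle in $(0,2\pi)$ has index $-1$. Let $lw$ be the winding number of $(\Omega/df^{\,l})(e^{\otimes l})$. The degree of the fixed point is $-\mu-2w$, which does not depend on $e$.

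For a component $W$ of $\X_m^1$, let $A(W)$ be the log discrepancy of the valuation defined by its generic arc. In the three cases of Theorem \ref{disjoint}, it equals
\begin{equation}\label{A}
\text{(a)}\ \ k\nu_E+k'\nu_{E'},\qquad
\text{(b)}\ \ k\nu_E,\qquad
\text{(c)}\ \ k\nu_E+\{qk\}.
\end{equation}
In (b) and (c) we have put $k=m/N_E$. The fractional part $\{qk\}$ is the generic order of $y$, by \eqref{arcs}. Here $k\notin\Z$ in case (c), because $E$ must be exceptional. Indeed, otherwise $h$ would be an isomorphism at $p$, with $n$ dividing $N_E=1$, and $Z$ would be smooth at $o$.

\begin{theorem}\label{main}
For every $m\geq1$ there is an isomorphism
\[
\HF_\bullet(\varphi^m,+)\cong\bigoplus_{W\in\pi_0(\X_m^1)}H_{2m+1-2A(W)-\bullet}(W).
\]
The summands correspond bijectively to the Nielsen classes of $\varphi^m$ whose Floer homology is nonzero.
\end{theorem}

We use three standard facts about the Floer homology of an exact map $\psi$ of a surface, see \cite{Ga,CC}, \cite[Appendices B and C]{McL} and \cite[\S6]{FP}.
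\begin{enumerate}
\item[(F1)] It is invariant under deformations of the Liouville form and of $\psi$ through exact maps that are the identity near the boundary.
\item[(F2)] The Floer complex is a direct sum over Nielsen classes. Two fixed points are in the same class if they lift to fixed points of the same lift of $\psi$ to the universal cover.
\item[(F3)] Suppose that a Nielsen class is a compact connected subsurface $B$ in the interior. Suppose also that near $B$ the map $\psi$ is the time-one map of a Hamiltonian $H$ with critical set $B$. Then the corresponding summand is computed by the Morse complex of a small perturbation of $H$.
\end{enumerate}

\subsection{A model for the monodromy}\label{monodromy}
We apply A'Campo's construction \cite{AC} to $Y$, over a Milnor ball. Choose the charts \eqref{chart} so that $f=x^{N_E}$, and choose coordinates at the nodes so that $f=x^{N_E}y^{N_{E'}}$. Write $\theta_x$ and $\theta_y$ for the arguments of $x$ and $y$.

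Let $M_E$ be the orbifold normal circle bundle of $E$, restricted to the complement of small discs around the nodes. It is a smooth manifold, with a circle action generated by $R_E=\partial/\partial\theta_x$. At each node, join $M_E$ to $M_{E'}$ by a \textbf{neck} $[0,1]\times(S^1)^2$ with coordinates $(\tau,\theta_x,\theta_y)$. The resulting manifold $M$, with the map $\arg f:M\to S^1$, is the Milnor fibration. We identify $F$ with the fiber over $1$, and set $F_E=F\cap M_E$.

Choose real numbers $c_E$ such that $D=-\sum c_EE$ is $h$-ample. On each neck, put
\[
\lambda=(\rho_x(\tau)+c_E)\,d\theta_x+(\rho_y(\tau)+c_{E'})\,d\theta_y.
\]
Here $(\rho_x,\rho_y)$ is a small smooth convex curve that rounds off the corner of the positive quadrant. It first runs down the axis $\rho_x=0$, and finally runs out along the axis $\rho_y=0$.

Extend $\lambda$ to an invariant form on $M_E$ with $\lambda(R_E)=c_E$. Then $d\lambda$ descends to the base. For $E$ exceptional, Stokes' formula shows that its integral is
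\[
2\pi\Big(D\cdot E-\sum_{\text{nodes on }E}\rho_y(0)\Big)>0.
\]
After adding a $1$-form supported in the interior of the base, we may therefore assume that $d\lambda$ is a positive area form there. Over a nonexceptional $E'$ we continue the formula of the neck, letting $\rho_x$ grow until $\lambda$ is positive on $\partial F$.

The kernel of $d\lambda$ is spanned by $R_E/N_E$ on $M_E$. On a neck it is spanned by
\[
v(\tau)\frac{\partial}{\partial\theta_x}+v'(\tau)\frac{\partial}{\partial\theta_y},\qquad N_Ev+N_{E'}v'=1,
\]
where $(v,v')$ is normal to the convex curve. This vector moves monotonically from $(1/N_E,0)$ to $(0,1/N_{E'})$. We choose the curve so that each value with $(mv,mv')\in\Z^2$ is taken on an interval of positive length.

The time-$2\pi$ map $\varphi$ of this vector field is exact, and is the identity near $\partial F$. Consider the $1$-forms on $M$ that are Liouville on the fibers and induce the given trivialization near the boundary. They form a convex set, so by (F1) we may compute with $\varphi$.

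On the necks, all twists have the same handedness, since the displacement in $\theta_y$ increases with $\tau$. Each boundary collar of $F$ lies in a component of $\Fix\varphi^m$. The sign $+$ means that we remove these components by stopping the adjacent twists slightly early. The other components will be called \textbf{interior}.

\begin{lemma}\label{homotopy}
There is a bijection $W\mapsto B_W$ from the connected components of $\X_m^1$ to the interior components of $\Fix\varphi^m$, such that $W$ and $B_W$ are homotopy equivalent.
\end{lemma}

\begin{proof}
By Theorem \ref{disjoint} we may replace arcs by their lifts. We go through its three cases.

(a) The leading coefficients of $x$ and $y$ satisfy $x_k^{N_E}y_{k'}^{N_{E'}}=1$, and the remaining coefficients are free. We get $\gcd(N_E,N_{E'})$ components, each homotopy equivalent to a circle. On the neck, the fixed points with $(mv,mv')=(k,k')$ form the same number of annuli, cut out by $N_E\theta_x+N_{E'}\theta_y=0$.

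(b) The leading coefficient of $x$ is a normal vector to $E^\circ$ on which the leading term of $f$ equals $1$. These vectors form a curve homotopy equivalent to $F_E$. By \eqref{arcs}, the arcs form a locally trivial bundle over this curve, with contractible fiber $\C^\N$. On the other side, $\varphi^m$ is the identity on $F_E$ exactly when $N_E$ divides $m$.

(c) We have $f=\xi^{N_E/n}$, so \eqref{arcs} gives $N_E/n$ copies of $\C^\N$. When $N_E$ does not divide $m$, the fixed points in $F_E$ lie over singular points of $Y$. The circle over $p$ meets $F$ in $N_E/n$ points, and these are fixed exactly when $N_E$ divides $mn$.

This accounts for all interior fixed points.
\end{proof}

\subsection{Nielsen classes}
The next lemma is a version of results in \cite{JG,Ga}. We give the proof for our model.

\begin{lemma}\label{nielsen}
The Nielsen classes of $\varphi^m$ are the connected components of $\Fix\varphi^m$.
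\end{lemma}

\begin{proof}
By \eqref{star}, the base of every $M_E$ has nonpositive orbifold Euler characteristic. Hence the components of $F_E$ are annuli or have negative Euler characteristic. Give the latter $\varphi$-invariant hyperbolic metrics with geodesic boundary. Their complement in $F$ is a union of annuli. So the universal cover of $F$ is a tree of blocks, each a strip or a convex subset of the hyperbolic plane. Every wall separates a strip from a hyperbolic block.

Let $\psi$ be a lift of $\varphi^m$. We have to show that any two fixed points of $\psi$ are joined by a path of fixed points.

First, the fixed set of $\psi$ in an invariant block is connected. In a hyperbolic block, $\psi$ is an orientation-preserving isometry, so this set is empty, a point or the whole block. In a strip whose sides are preserved, the translation number varies monotonically across the strip, because all twists have the same handedness. The fixed set is the substrip on which this number is zero. If the sides are exchanged, then $\psi$ preserves only the middle piece of the strip. This piece covers an annular component of some $F_E$, and $\psi$ acts on it as a half-turn, with one fixed point.

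Now take two fixed points in different blocks. The shortest chain of blocks joining them is preserved by $\psi$, and so are its walls. An isometry of a hyperbolic block that preserves a wall is a translation along that wall. If it also has a fixed point, or preserves a second wall, it is the identity. Hence all hyperbolic blocks and all walls of the chain are fixed pointwise. By the previous paragraph, the fixed set in the chain is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (F2) and Lemmas \ref{homotopy} and \ref{nielsen}, the Floer complex has one summand for each $B=B_W$. It suffices to show that its homology is $H_j(B)$ in degree $2m+1-2A(W)-j$.

In cases (a) and (b), $B$ is a connected surface with boundary. Just outside each boundary circle, $\varphi^m$ moves points against the boundary orientation of $B$. Thus near $B$ it is generated by a Hamiltonian that has an extremum along $B$ and no other critical point. Perturb this Hamiltonian to a Morse function with one extremum and $b_1(B)$ saddles. By (F3), the summand is $H_*(B)$. In a frame transported by the unperturbed flow, the saddles have $\mu=0$. The extremum is a small clockwise rotation, so it has $\mu=-1$.

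In case (b), such a frame is $e=\partial/\partial y$. Up to a factor that vanishes nowhere on the chart, $(\Omega/df^{\,l})(e^{\otimes l})$ equals $x^{l(\nu_E-N_E)}$. In case (a), we take $e=N_{E'}x\,\partial/\partial x-N_Ey\,\partial/\partial y$ and obtain $x^{l(\nu_E-N_E)}y^{l(\nu_{E'}-N_{E'})}$. Along the orbit, $x$ winds $k$ times, and in case (a) $y$ winds $k'$ times. By \eqref{A}, we get $w=A(W)-m$ in both cases. The classes in $H_j(B)$ have $\mu=j-1$, so their degree is $2m+1-2A(W)-j$.

In case (c), $B$ is a point. In the chart \eqref{chart}, its orbit is given by $\theta_x=\theta_0+k\sigma$ and $y=0$, for $\sigma\in[0,2\pi]$. The two ends are identified by $e^{2\pi ik}\in\mu_n$. Hence $e=e^{i\{qk\}\sigma}\partial/\partial y$ is a frame along the closed orbit. In this frame, the linearized flow is a clockwise rotation through $2\pi\{qk\}\in(0,2\pi)$. So the fixed point is nondegenerate, with $\mu=-1$ and
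\[
w=k(\nu_E-N_E)+\{qk\}=A(W)-m.
\]
It gives one generator in degree $2m+1-2A(W)$, as required.
\end{proof}

\subsection{Comparison with a smooth ambient space}
If $X$ is smooth, log discrepancies are codimensions \cite{ELM}. The image of $W$ in $\LL_m(X)$ is then a smooth variety of dimension $2m+1-A(W)$. Let $\X^1_{m,m}$ be the image of $\X_m^1$ in $\LL_m(X)$. Poincar\'e duality turns Theorem \ref{main} into
\[
\HF_\bullet(\varphi^m,+)\cong H_c^{\bullet+2m+1}(\X^1_{m,m}),
\]
which is the formula of \cite[Theorem 1.1]{BL}. For singular $X$, this formula fails for jets of large order, whatever the shift.

\begin{example}\label{jets}
Let $X\subset\A^d$ be the cone over an elliptic normal curve of degree $d\geq5$. It is normal and Gorenstein, and its ideal is generated by quadrics. Let $f$ be a general linear form and $m=2$. The model $Y$ is the blow-up of the vertex, and $\nu_E=0$. The arcs of order two at the vertex form one component, with $A=0$, homotopy equivalent to the elliptic curve minus $d$ points. The arcs of order one form $d$ components, with $A=1$, homotopy equivalent to circles. So $\HF_\bullet(\varphi^2,+)$ has dimensions $1,d+1,d,d$ in degrees $5,4,3,2$, and vanishes otherwise.

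For $\ell\gg0$, consider the $\ell$-jets based at $o$ with $f\equiv t^2\bmod t^3$. Their order $k\in\{1,2\}$ at the vertex is locally constant, by the proof of Proposition \ref{iso}. Write such a jet as $t^k\gamma'$. The equations of $X$ say that $\gamma'\bmod t^{\ell+1-2k}$ is a jet in $X-\{o\}$. Hence the piece of order $k$ has dimension
\[
2(\ell+1-2k)+dk-(3-k).
\]
The two dimensions differ by $d-3\geq2$. Therefore the compactly supported cohomology does not fit in four consecutive degrees.

If we keep only the jets that extend to arcs, the piece of order $k$ has dimension $2\ell-1-k$. The top compactly supported cohomology group then has dimension $d$ instead of $1$. So neither space of jets computes the Floer homology.
\end{example}

In higher dimension the components can meet, so a shift for each component no longer makes sense. The natural replacement is a Borel--Moore homology renormalized by log discrepancies, like the one that \cite{Bu} constructs for loop spaces. We do not prove the corresponding comparison with Floer homology.

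\end{document}
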